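# Lorenz chaos in phonon-mediated Josephson oscillations of polariton condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically two tunnel-coupled spinor polariton condensates fed by phonon scattering from a common, incoherently pumped level. Sustained and chaotic oscillations of this junction have so far been known from simulations. We prove that for long lifetimes, large occupations and a suitably polarized pump, its kinetic equations reduce to the Lorenz equations, with coefficients given in closed form. As a consequence, the full kinetic equations have a strange attractor for an open set of parameters, with a positive Lyapunov exponent on every nearby trajectory and no periodic windows. We also show that the spin-flip coupling is essential. Without it, the imbalance of a macroscopic condensate cannot oscillate through zero in a sustained way. An arbitrarily weak coupling allows a stable limit cycle, which coexists with two self-trapped states.

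## I. Introduction

The Josephson effect [1] is among the most direct manifestations of macroscopic coherence. In a junction of two Bose condensates, interactions make the oscillations anharmonic and can trap the particles on one side of the barrier [2]. Both effects have been observed with cavity polaritons [3]. Polaritons also carry a spin, so that tunneling between the traps competes with coherent spin flips inside each trap [4]. Since they decay, a polariton junction must be pumped, and its long-time behavior is governed by attractors.

Magnusson, Flayac, Malpuech and Shelykh [5] derived kinetic equations for a spinor junction coupled by acoustic phonons to delocalized excited levels. Integrating them under cw incoherent pumping, they found symmetry breaking and, when spin flips were included, periodic and irregular oscillations. They attributed the latter to a strange attractor on the basis of a broad Fourier spectrum.

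Related behavior occurs in other polariton models. Chaos was found under resonant driving [6,7] and limit cycles under nonresonant pumping [8], and sustained oscillations remain an active subject [9,10]. Ruiz-Sánchez, Rechtman and Rubo [11] computed positive Lyapunov exponents for a nonresonantly pumped dimer with two reservoirs. To our knowledge, all evidence for chaotic attractors in such junctions is numerical. It cannot exclude long transients or stable orbits of long period.

The idea that we use is not new. The Lorenz equations appear as a normal form near degenerate symmetric bifurcations [12], and in particular near a pitchfork of a weakly damped reversible system [13]. The closest work is that of Coullet and Vandenberghe [14], who studied a scalar atomic condensate near the self-trapping threshold using amplitude equations and simulations. A formal reduction does not settle the present problem, however. The junction has twenty variables, and the discarded ones relax at rates comparable to those retained. Moreover, as we shall see, the reduction of the junction without spin flips lands exactly on the boundary beyond which the Lorenz equations have no homoclinic orbits.

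We obtain three advances. First, we derive an exact identity that forbids sustained oscillations through zero imbalance in the absence of spin flips. Second, we show, with control of the error, that the spinor junction realizes every Lorenz system with $3\sigma\ge 2b+1$. This gives the stability boundaries in closed form and proves the existence of limit cycles. Third, and this is the main result, we prove that the full kinetic equations have a strange attractor that survives all small changes of the parameters.

Section II describes the model. Section III contains the results, their proofs and their range of validity. Section IV concludes.

## II. The Model

The traps $L$ and $R$ each hold one level with two spin states, ordered as $(\downarrow,\uparrow)$. The condensates are described by a $4\times4$ one-particle density matrix $\rho$, and the pumped excited level by a $2\times2$ spin density matrix $\hat n$. The mean-field Hamiltonian $h$ contains the tunneling $J>0$, the spin flip $\Omega\hat\sigma_x$, and the shifts $U_1n_{j\downarrow}+U_2n_{j\uparrow}$ and $U_1n_{j\uparrow}+U_2n_{j\downarrow}$ of the two spin states in trap $j$. We assume $U_1>0$ and $|U_2|\le U_1/3$.

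We use the symmetric and antisymmetric modes $s,d=(L\pm R)/\sqrt2$. Let $\Pi$ project on $s$, and let $\rho_s$ be the corresponding block of $\rho$. The kinetic equations of Ref. [5] with one excited level are the matrix elements of

$$
\begin{aligned}
\dot\rho&=-\frac i\hbar[h,\rho]+2W\{\Pi\otimes(\hat n-\nu),\rho\}+4W(\nu+1)\,\Pi\otimes\hat n-\frac\rho\tau,\\
\dot{\hat n}&=\hat P-2W\{\hat n-\nu,\rho_s\}-4W(\nu+1)\hat n-\frac{\hat n}\tau .
\end{aligned}\tag{1}
$$

Here $W$ is the phonon scattering rate, $\nu$ the phonon occupation and $\tau$ the lifetime. Unpumped higher levels are discussed at the end of Sec. III B. Each equation has the form $\dot Y=HY+YH^\dagger$ plus a source that is nonnegative when the other unknown is. The physical region $\rho,\hat n\ge0$ is therefore forward invariant.

We take the pump to be $\hat P=P\chi\chi^T$, with

$$
\chi=\left(\cos\tfrac\theta2,\ \sin\tfrac\theta2\right)^T,\qquad
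\chi_\perp=\left(-\sin\tfrac\theta2,\ \cos\tfrac\theta2\right)^T,\qquad 0\le\theta<\tfrac\pi2 .
$$

The circular pump of Ref. [5] is the case $\theta=0$. Allowing elliptical polarization is our only extension of that model. We write $C=\cos\theta$ and $S=\sin\theta$.

Let $N$ be a reference population of the condensate, and define

$$
g=\frac{(U_1-U_2)N}2,\quad \varepsilon=\frac\hbar{g\tau},\quad \Gamma=4WN\tau,\quad \eta=\frac{1+\nu}N,\quad m=\frac{U_1+U_2}{U_1-U_2}\in[\tfrac12,2].
$$

We measure time in units of $\tau$, $h$ in units of $g$ and $\rho$ in units of $N$, and put $G=2W\tau\hat n$. Then

$$
\begin{aligned}
\dot\rho&=A\rho+\rho A^\dagger+O(\eta),\qquad A=-\frac i\varepsilon h+\Pi\otimes G-\frac12,\\
\dot G&=\frac{\Gamma P\tau}{2N}\chi\chi^T-G-\frac\Gamma2\{G,\rho_s\}+O(\eta).
\end{aligned}\tag{2}
$$

The $O(\eta)$ terms are linear in $\rho$ and $G$. They describe spontaneous and thermal scattering.

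The following constants will be needed:

$$
R=\sqrt{m^2S^2+(m+2)^2C^2},\qquad \lambda=\frac{m+R}2,\qquad a=\frac m2+\frac{(m+2)^2}{2R},
$$

$$
\delta=\frac{4(m+1)(3m+2)S^2}{R\,[mR+(m+2)^2]},\qquad c=2a(1-\delta).\tag{3}
$$

We also define an angle $|\alpha|<\pi/4$ by $R\cos2\alpha=m+2C^2$ and $R\sin2\alpha=-2CS$, and set

$$
\xi=\chi\cos\alpha+\chi_\perp\sin\alpha,\qquad K=\lambda+\chi_\perp\chi_\perp^T,\qquad M=\xi^TK^{-1}\xi>0 .
$$

The real unit vector orthogonal to $\xi$ is denoted by $\xi_\perp$.

As $\theta$ grows, $R$ decreases. Hence $\delta$ increases strictly, from $0$ to a value above $1$ at $\theta=\pi/2$. We shall use only $\delta<3/4$, and in this range $\lambda>1$. Indeed, $\lambda$ decreases from $m+1$, and it can reach $1$ only at $S^2=2m/(m+1)$, where $\delta=4m/(2-m)\ge4/3$.

Except in Sec. III A, we place the junction near its self-trapping threshold by setting

$$
2J=\lambda g,\qquad 2\Omega=Sg,\qquad \frac{P\tau}N=1+\frac1\Gamma+\varepsilon^2\Delta .\tag{4}
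$$

The first two relations determine $\theta$ and $N$ from the parameters of the junction. They match the pump polarization to that of the condensate. The number $\Delta$ measures the pump power.

## III. Results and discussion

### A. Self-trapping without spin flips

We begin with $\Omega=0$ and a circular pump in the macroscopic limit $\eta=0$. The lifetime, interaction strength and pump power are arbitrary.

**Result 1.** *On any physical trajectory that is bounded for all $t\in\mathbb R$, the imbalance $z=(n_L-n_R)/N$ either vanishes identically or never vanishes.*

Every periodic orbit and every limit set consists of such trajectories.

*Proof.* The total spin-up population of the traps and the excited level decays as $e^{-t}$. It is therefore zero on a trajectory bounded in the past, and positivity removes the spin coherences as well. Thus $G$ is a scalar and $\rho$ is a $2\times2$ matrix. For the same reason, $\operatorname{tr}\rho+2G/\Gamma$ equals its stationary value. Hence

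$$
\dot G=\tfrac\Gamma2(\operatorname{tr}\rho-2G\rho_{ss})\ge\tfrac\Gamma2(1-2G)\operatorname{tr}\rho .
$$

Suppose that $\rho\not\equiv0$ and that $G<1/2$ at some time. Going backward, $G$ decreases and $\operatorname{tr}\rho$ increases, so $\dot G$ stays above a positive constant. This contradicts boundedness, and so $G\ge1/2$.

Put $j=J\tau/\hbar$, $w=U_1N\tau/2\hbar$ and $I=2\operatorname{Im}\rho_{sd}$. Equation (2) gives $\dot z=2jI+(G-1)z$ and $\dot\rho_{dd}=wzI-\rho_{dd}$. The quantity $E=wz^2-4j\rho_{dd}$ therefore obeys

$$
\dot E=-E+(2G-1)\,wz^2 .\tag{5}
$$

Integrating from $t=-\infty$ gives $E\ge0$. If $z=0$ at some time, then $\rho_{dd}=0$ at that time, and positivity gives $\rho_{sd}=0$. These two conditions define an invariant subspace, so $z\equiv0$. ∎

### B. Spin flips and the Lorenz equations

Let $\varphi^t$ be the flow of

$$
X'=\sigma(Y-X),\qquad Y'=(r-Z)X-Y,\qquad Z'=XY-bZ,\tag{6}
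$$

where the prime stands for $(\sigma+1)\,d/dt$. Given $r$ and positive $\sigma,b$ with $3\sigma\ge2b+1$, we choose $\theta$, $\Gamma$ and $\Delta$ from

$$
\delta(\theta)=\frac{3\sigma-2b-1}{4\sigma-2b},\qquad
\Gamma=\frac b{\sigma+1},\qquad
\Delta=\frac Ma\left[\frac14+\frac{\sigma(r-1)}{(\sigma+1)^2}\right].\tag{7}
$$

The first right-hand side lies in $[0,3/4)$, so the solution exists and is unique. Let $\Phi^t$ be the flow of Eq. (1).

**Result 2.** *Assume Eqs. (4) and (7), and $\eta\le\varepsilon^5$. Fix a bounded subset of $\mathbb R^3\times\mathbb R^{17}$, a time $T$ and a tolerance. For all sufficiently small $\varepsilon$, there are local coordinates in which $\Phi^t$, for $0\le t\le T$, is within this tolerance of $(\varphi^t,\mathcal E_t)$ on that subset, together with its first derivatives. Here $\mathcal E_t$ is linear, satisfies $\|\mathcal E_t\|\le e^{-t/2}$, and belongs to a compact set of invertible matrices independent of $\varepsilon$. The imbalance is*

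$$
z=\varepsilon\,\frac{\sqrt{2M/c}\,\cos\alpha}{\sigma+1}\,X+O(\varepsilon^2).\tag{8}
$$

*Proof.* All remainders below are smooth, and are estimated together with their first derivatives on bounded sets.

*Separation of the coherent part.* Let $e$ be the state with components $(s,d)=(\chi,0)$. A Hermitian matrix near $ee^\dagger$ has a unique decomposition $\rho=\psi\psi^\dagger+Q$ with $Qe=0$ and $\psi_0=e^\dagger\psi>0$, namely $\psi=\rho e/\sqrt{e^\dagger\rho e}$. Replace $h$ by $h-\mu$ in $A$, with real $\mu$ fixed by $\operatorname{Im}e^\dagger A\psi=0$. Substitution shows that, for $\eta=0$, the equation for $\rho$ is equivalent to

$$
\dot\psi=A\psi+\frac{QA^\dagger e}{\psi_0},\qquad
\dot Q=\tilde AQ+Q\tilde A^\dagger,\qquad
\tilde A=\Big(1-\frac{\psi e^\dagger}{\psi_0}\Big)A .\tag{9}
$$

Put $\beta=(m-1)/2$ and

$$
B(s,d)=\operatorname{diag}\big(\operatorname{Re}\bar s_\downarrow d_\downarrow,\ \operatorname{Re}\bar s_\uparrow d_\uparrow\big)+\beta\operatorname{Re}s^\dagger d .
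$$

For $\psi=(s,d)$ and $Q=0$ we have

$$
\begin{aligned}
(h\psi)_s&=\big[\tfrac\lambda2+\tfrac S2\hat\sigma_x+B(s,s)+B(d,d)\big]s+2B(s,d)d,\\
(h\psi)_d&=\big[-\tfrac\lambda2+\tfrac S2\hat\sigma_x+B(s,s)+B(d,d)\big]d+2B(s,d)s .
\end{aligned}\tag{10}
$$

Since $\frac S2\hat\sigma_x+B(\chi,\chi)=\chi\chi^T+\beta$, the state $e$ is stationary, with $\mu_0=\lambda/2+1+\beta$. The linearization of $(h-\mu_0)\psi$ at $e$ acts on $\operatorname{Re}s$, $\operatorname{Im}s$, $\operatorname{Re}d$ and $\operatorname{Im}d$ through the matrices $L$, $-\chi_\perp\chi_\perp^T$, $L-\lambda$ and $-K$, respectively. In the basis $(\chi,\chi_\perp)$,

$$
L=\begin{pmatrix}m+C^2&-CS\\-CS&-C^2\end{pmatrix},\qquad L-\lambda=-R\,\xi_\perp\xi_\perp^T .
$$

Thus $\xi$ is the soft antisymmetric mode.

*Scaling.* We introduce twenty real coordinates by

$$
\begin{aligned}
&|\psi|^2=1+\varepsilon^2n,\qquad \chi_\perp^Ts=\varepsilon^2(x_0+x+iy),\\
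&d=\varepsilon q\,\xi+\varepsilon^2\big[f_1K\xi_\perp-i(pK^{-1}\xi+f_2\xi_\perp)\big],\\
&G=\tfrac12\chi\chi^T+\varepsilon^2F,\qquad Q=\varepsilon^4\tilde Q .
\end{aligned}\tag{11}
$$

The elements of $F$ refer to the basis $(\chi,\chi_\perp)$, and

$$
x_0=-\frac SC\,(x_1+kq^2),\qquad x_1=\frac{n-q^2}2,\qquad k=\frac{5m+4}{2R}.
$$

Note that $\chi^Ts=1+\varepsilon^2x_1+O(\varepsilon^3)$. The matrix $Q$ contributes $O(\varepsilon^3)$ to $\dot\psi$, and hence $O(\varepsilon)$ to the scaled equations. The $O(\eta)$ terms contribute $O(\eta/\varepsilon^4)=O(\varepsilon)$.

*Nonlinear coefficients.* Define $\zeta=\xi^T\hat\sigma_z\xi=(m+2)C/R$ and

$$
v=B(\xi,\xi)\chi+2B(\chi,\xi)\xi=\tfrac32(1+\zeta\hat\sigma_z)\chi+\beta(\chi+2\xi\cos\alpha).
$$

Using $\hat\sigma_z\chi=C\chi-S\chi_\perp$, we find that its components along $\chi$ and $\chi_\perp$ are

$$
v_1=V-S^2k,\qquad v_2=-CSk,\qquad\text{where }V=a+\frac{m+1}2 .
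$$

Write $\mu=\mu_0+\varepsilon^2\mu_2+\dots$. At order $\varepsilon^2$, the $s$ component of $(h-\mu)\psi$ is

$$
L\big[x_1\chi+(x_0+x)\chi_\perp\big]+q^2v-\mu_2\chi-iy\chi_\perp .
$$

Its projection on $\chi$ vanishes by the choice of $\mu$. This gives $\mu_2=(m+1)x_1+Vq^2-CSx$. Its projection on $\chi_\perp$ is $-C^2x-iy$, by the choice of $x_0$.

The $d$ component vanishes at order $\varepsilon$. At order $\varepsilon^2$ it equals

$$
-\omega^2f_1\xi_\perp+i(p\,\xi+f_2K\xi_\perp),\qquad \omega^2=R\,\xi_\perp^TK\xi_\perp .
$$

At order $\varepsilon^3$, the projection of its real part on $\xi$ is

$$
q\Big[-\mu_2+2v_1x_1+2v_2(x_0+x)+\frac{m+\zeta^2}2q^2\Big].
$$

For $x=0$ the bracket equals

$$
2ax_1+\Big(2S^2k^2+\frac{m+\zeta^2}2-V\Big)q^2
=an-\Big(2a+\frac{1-\zeta^2}2-2S^2k^2\Big)q^2=an-cq^2 .
$$

In the last step we used $1-\zeta^2=m^2S^2/R^2$ and $(5m+4)^2-m^2=8(m+1)(3m+2)$.

By the symmetry $d\to-d$, every other term of order $\varepsilon^3$ is $q$ times a linear combination of $p,f_1,f_2$ in the $s$ component, or of $n,q^2,x,y$ in the $d$ component.

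*Scaled equations.* Adding gain and decay, and omitting terms $O(\varepsilon)$, we obtain

$$
\begin{aligned}
&\dot q=p-\tfrac12q,\qquad M(\dot p+\tfrac12p)=q(an-cq^2)+\text{const}\cdot qx,\\
&\dot n=2F_{11}-q^2,\qquad \dot F_{11}=\tfrac\Gamma2(\Delta-n+q^2)-(1+\Gamma)F_{11},\\
&\dot F_{21}=-(1+\tfrac\Gamma2)F_{21}-\tfrac\Gamma4(x_0+x+iy),\qquad \dot F_{22}=-F_{22},\\
&\dot x=-y/\varepsilon-\tfrac12x+\cdots,\qquad \dot y=C^2x/\varepsilon-\tfrac12y+\cdots,\\
&\dot f_1=f_2/\varepsilon-\tfrac12f_1+\cdots,\qquad \dot f_2=-\omega^2f_1/\varepsilon-\tfrac12f_2+\cdots,\\
&\dot{\tilde Q}=-\frac i\varepsilon[h_0,\tilde Q]-iq[h_1,\tilde Q]-\tilde Q .
\end{aligned}\tag{12}
$$

The dots stand for polynomials in the slow variables $q,p,n,F$, plus multiples of $qf_1,qf_2$ in the fourth line and of $qx,qy$ in the fifth. The matrices $h_0$ and $h_1$ are the first two coefficients of $h-\mu=h_0+\varepsilon qh_1+\dots$, restricted to $e^\perp$. The eigenvalues of $h_0$ are $-1$ in the $s$ sector and $-\lambda,-\lambda-1$ in the $d$ sector. The matrix $h_1$ only connects the two sectors.

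*Removal of oscillating terms.* Diagonalize the $1/\varepsilon$ part of Eq. (12), calling its coordinates $w_l$ and its eigenvalues $i\omega_l/\varepsilon$. Consider a monomial $\mathcal P=\text{const}\prod_j w_j^{k_j}$ in the equation for $w_l$, with frequency mismatch $\varpi=\sum_j k_j\omega_j-\omega_l$. If $\varpi\neq0$, the change $w_l\to w_l-\varepsilon\mathcal P/(i\varpi)$ removes it and alters the other terms by $O(\varepsilon)$.

The dotted terms, the term $qx$, the term $x+iy$ and the term containing $h_1$ have mismatches, up to sign, among

$$
C,\qquad\omega,\qquad\omega\pm C,\qquad\lambda,\qquad\lambda-1 .
$$

None of these vanishes, since $\lambda>1$ and $\omega^2\ge R\lambda>(m+2)C>C^2>0$. All these terms can therefore be removed.

The remaining field commutes with the fast rotation, which is an isometry in a suitable norm. In the rotating frame the equations are independent of $\varepsilon$ up to $O(\varepsilon)$. Gronwall's inequality, applied to them and to their variational equations, shows that dropping this remainder changes the flow and its derivative by $O(\varepsilon)$ for $t\le T$.

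*The limit system.* With $u=n+2F_{11}/\Gamma-\Delta$, what remains is

$$
M\big(\ddot q+\dot q+\tfrac14q\big)=q(an-cq^2),\qquad \dot n=\Gamma(\Delta-n+u)-q^2,\qquad \dot u=-u,\tag{13}
$$

together with the linearly damped variables $F_{21},F_{22},x,y,f_1,f_2,\tilde Q$. These and $u$ make up seventeen variables, whose damping rates are at least $1/2$.

Two couplings are left: $u$ drives $n$, and $x_0$ drives $F_{21}$. Using $u/\varkappa$ and $\varkappa F_{21}$ as coordinates multiplies both couplings by $\varkappa$. We first fix $\varkappa$ small enough for the given tolerance, and then take $\varepsilon$ small. The seventeen uncoupled variables evolve by a fixed contraction times a rotation, which defines $\mathcal E_t$.

Finally, put $u=0$ and

$$
X=(\sigma+1)\sqrt{\frac{2c}M}\,q,\qquad Y=X+\frac{X'}\sigma,\qquad Z=\frac{(\sigma+1)^2}{\sigma M}\big[cq^2+a(\Delta-n)\big].
$$

Equations (13) become

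$$
\begin{aligned}
X''+(\sigma+1)X'&=\Big[(\sigma+1)^2\Big(\frac{a\Delta}M-\frac14\Big)-\sigma Z\Big]X,\\
Z'&=-(\sigma+1)\Gamma Z+\frac{XX'}\sigma+\frac{\sigma+1}{2\sigma}\Big(\frac ac+\Gamma\Big)X^2 .
\end{aligned}
$$

By Eq. (7), $a/c=(2\sigma-b)/(\sigma+1)$, and these are exactly Eqs. (6). Equation (8) follows from $z=2\operatorname{Re}s^\dagger d+O(\varepsilon^4)$. ∎

The reduction is unchanged if a fixed number of unpumped higher levels is kept, with $\nu$ now the largest phonon occupation. We scale their matrices $G_i$ by $\varepsilon^4$, so that they affect the other equations only at $O(\varepsilon)$. At leading order they obey $\dot G_i=-G_i-\frac\Gamma2\{G_i,\chi\chi^T\}$, with an additional loss of their diagonal elements to the first level. They only enlarge the set of damped variables.

Equation (7) explains the role of spin. For $\Omega=0$ we have $\delta=0$, and hence $3\sigma=2b+1$ for every scattering rate. The Lorenz equations have a homoclinic orbit to the origin for some $r$ if and only if $3\sigma>2b+1$ [15], so the junction without spin flips is exactly marginal. Spin flips let the polarization adjust to the imbalance. This reduces the instantaneous nonlinearity $c$ by the factor $1-\delta$ relative to the delayed feedback through the population, and moves the junction across the boundary.

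### C. Bistability and periodic oscillations

We use two known properties of Eqs. (6). The origin is exponentially stable for $r<1$, and the two other equilibria are exponentially stable when $r>1$ and $r(\sigma-b-1)<\sigma(\sigma+b+3)$ [16]. For $(\sigma+1)/(b+2)>2/3$ and all sufficiently large $r$, there is an exponentially stable periodic orbit invariant under $(X,Y)\to(-X,-Y)$ [16,17].

**Result 3.** *Fix $\sigma,b,r$ as in Result 2. For sufficiently small $\varepsilon$ and $\eta\le\varepsilon^5$, Eq. (1) has*

1. *a stable stationary state with $n_L=n_R$, if $r<1$;*
2. *two stable self-trapped states, if $r>1$ and $r(\sigma-b-1)<\sigma(\sigma+b+3)$;*
3. *a stable periodic orbit on which $n_L-n_R$ changes sign, if $\delta>0$ and $r$ is large enough.*

*Proof.* We first pass from the map $\Phi^T$ to the flow. Suppose that $\Phi^T$ maps the closure of a bounded open set $\mathcal V$ into $\mathcal V$, and let $\Lambda$ be its maximal invariant set there. For small $|t|$, the set $\Phi^t\Lambda$ is a $\Phi^T$-invariant subset of $\mathcal V$, so it lies in $\Lambda$. Hence $\Lambda$ is invariant and attracting for the flow.

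For large $T$, a stable equilibrium of Eq. (6) gives an attracting hyperbolic fixed point of $(\varphi^T,\mathcal E_T)$. A stable periodic orbit gives a normally attracting circle. Both persist under $C^1$-small perturbations [18], uniformly over the compact set of matrices $\mathcal E_T$. By Result 2 and the preceding paragraph, they give a stable equilibrium or an attracting invariant circle of $\Phi^t$.

The circle contains no equilibrium, because $\Phi^t$ moves each of its points for a suitable fixed $t\le T$. It is therefore a periodic orbit. The statements about the imbalance follow from Eq. (8) and, in the first case, from uniqueness and the symmetry $L\leftrightarrow R$. ∎

These attractors are physical states. Their basins contain points with $\tilde Q>0$ and $F_{22}>0$, where $\rho$ and $\hat n$ are positive for small $\varepsilon$.

Equation (7) gives

$$
\sigma-b-1=\frac{(b+2)(2\delta-1)}{3-4\delta}.
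$$

For $0<\delta\le1/2$, the condition for stable self-trapped states thus holds at every $r>1$, and at large $r$ they coexist with the limit cycle. This includes arbitrarily small nonzero $\Omega/J$, in contrast with Result 1. For $\delta>1/2$, the condition holds only up to $r_H=\sigma(\sigma+b+3)/(\sigma-b-1)$. When $U_2=0$, the value $\delta=1/2$ corresponds to $\Omega/J\approx0.34$.

### D. Chaotic oscillations

A compact invariant set is *sectional-hyperbolic* if its equilibria are hyperbolic and its tangent bundle has a continuous invariant splitting $E^s\oplus E^{cu}$ with two properties. Vectors in $E^s$ contract exponentially, and exponentially faster than any vector in $E^{cu}$. Areas in $E^{cu}$, which is two-dimensional here, grow exponentially. We use three published theorems.

- At $(\sigma,b,r)=(10,8/3,28)$, Eqs. (6) have a sectional-hyperbolic attractor $\Lambda_0$ whose only equilibrium is the origin. This follows from Tucker's computer-assisted proof [19] and Ref. [20].
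- For a continuous subadditive cocycle over a flow on a compact space, the maximal uniform growth rate is the supremum of its growth rates over ergodic invariant measures [21].
- A sectional-hyperbolic attracting set of a smooth flow carries finitely many ergodic physical Sinai–Ruelle–Bowen (SRB) measures. Their basins cover its basin of attraction up to a set of zero volume [22, Theorem A].

**Result 4.** *Choose the parameters by Eqs. (4) and (7), with*

$$
\delta=\frac{71}{104},\qquad\Gamma=\frac8{33},\qquad\Delta=\frac{1201}{484}\,\frac Ma .\tag{14}
$$

*There is $\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$ and $\eta\le\varepsilon^5$, Eq. (1) has a sectional-hyperbolic attracting set. It attracts an open region $\mathcal V$ that contains an open set of physical initial conditions. Every trajectory starting in $\mathcal V$ has a positive largest Lyapunov exponent, so $\mathcal V$ contains no stable stationary state or periodic orbit. For almost every initial condition in $\mathcal V$, the time averages of continuous observables exist and are given by one of finitely many ergodic SRB measures. These properties persist under all sufficiently small changes of the parameters, including the pump polarization and an asymmetry of the traps.*

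*Proof.* The values (14) correspond to $(\sigma,b,r)=(10,8/3,28)$. The additional variables are damped more weakly than the strong stable direction of the Lorenz saddle, so the usual argument for a normally attracting three-dimensional manifold does not apply. We compare them with $E^{cu}$ instead.

Consider an ergodic measure on $\Lambda_0$. If it is concentrated at the origin, its smaller Lyapunov exponent in $E^{cu}$ is $-b/(\sigma+1)=-8/33$. Otherwise the flow direction, which lies in $E^{cu}$, has exponent zero, and the second exponent is positive by area expansion. We apply the theorem of Ref. [21] to the cocycle $\log\|(D\varphi^t|_{E^{cu}})^{-1}\|$. Since $8/33<1/3$, it gives

$$
|D\varphi^t\,\mathbf v|\ge\text{const}\cdot e^{-t/3}|\mathbf v|,\qquad \mathbf v\in E^{cu},\ t\ge0,\tag{15}
$$

uniformly on $\Lambda_0$.

Because $\|\mathcal E_t\|\le e^{-t/2}$, Eq. (15) shows that $(E^s\oplus\mathbb R^{17})\oplus E^{cu}$ is a dominated splitting for $(\varphi^t,\mathcal E_t)$ on $\Lambda_0\times\{0\}$. Its first bundle contracts and its second expands area.

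Let $\mathcal V$ be the product of a small trapping neighborhood of $\Lambda_0$ and a ball in $\mathbb R^{17}$, and fix a large $T$. The trapping property, domination, contraction and area expansion are open conditions in the $C^1$ topology, since they can be expressed through strictly invariant cone fields [23]. The matrices $\mathcal E_T$ range over a compact set, so one tolerance works for all of them. By Result 2, for small $\varepsilon$ the maximal invariant set $\Lambda$ of $\Phi^T$ in $\mathcal V$ has all these properties.

As shown in Sec. III C, $\Lambda$ is an attracting set of the flow. A dominated splitting with given dimensions is unique, and $\Phi^t$ commutes with $\Phi^T$. The splitting is therefore invariant under the flow.

An equilibrium in $\Lambda$ is almost fixed by $(\varphi^t,\mathcal E_t)$ for all $t\le T$, so it lies near the origin. There $D\Phi^T$ is close to a compact family of hyperbolic matrices, and the equilibrium is hyperbolic. Thus $\Lambda$ is sectional-hyperbolic.

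The cone field around $E^{cu}$ extends to a neighborhood of $\Lambda$, which every trajectory from $\mathcal V$ enters. Planes in this cone expand in area at a uniform exponential rate. The norm $\|D\Phi^t\|$ therefore grows at no less than half that rate. The statement on time averages follows from Ref. [22]. Physical initial conditions are obtained by taking $\tilde Q>0$ and $F_{22}>0$. Finally, at fixed $\varepsilon$ all the conditions used are open in $C^1$, which proves persistence. ∎

For $U_2=0$, the first condition in Eq. (14) reduces to $197R^2+213R-1560=0$, so $R\approx2.325$. This gives

$$
\frac\Omega J\approx0.403,\qquad U_1N\approx2.41\,J,\qquad \cos\theta\approx0.742,\qquad \varepsilon\approx0.83\,\frac\hbar{J\tau}.
$$

The pump exceeds the condensation threshold $1/(4W\tau^2)$ by about 24%. In the limit of small $\varepsilon$, changing only its power takes this junction through all the regimes above. The symmetric state is stable for $\Delta<0.061$, and the self-trapped states for $0.061<\Delta<0.536$. There is a strange attractor near $\Delta=0.602$, and a stable limit cycle at large $\Delta$.

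Results 2–4 are asymptotic statements about the mean-field equations. We have not computed $\varepsilon_0$, and the regimes just listed occupy a range of pump powers of relative width $O(\varepsilon^2)$. The simulations of Ref. [5], with a circular pump and $J\tau/\hbar\approx1.2$, are not covered. We also do not claim that the SRB measure is unique.

## IV. Conclusions

We have proved that the kinetic equations of a phonon-fed spinor polariton junction have a strange attractor under constant incoherent pumping. It exists on an open set of parameters and is not interrupted by periodic windows. The proof rests on a controlled reduction to the Lorenz equations, in which the phonon scattering rate, the spin-flip coupling and the pump power set the three Lorenz parameters. The same reduction gives the stability ranges of the symmetric and self-trapped states and establishes stable periodic oscillations. Without spin flips, an exact identity excludes sustained oscillations through zero imbalance in the macroscopic limit, and the reduced equations lie precisely on the boundary $3\sigma=2b+1$.
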